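\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{On the size of extensions of partial isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An S-extension of a finite metric space $X$ is a metric space containing $X$ in which every partial isometry of $X$ extends to an isometry. We show that a space with $n$ points and aspect ratio $\Delta$ has a strongly coherent S-extension with at most $2^{n^{O(\Delta)}}$ points. The known explicit construction gives a tower of exponentials of height about $\Delta$. Our bound is optimal, up to the constant in the top exponent, whenever $2\leq\Delta\leq n^{1-\epsilon}$. With no restriction on the distances, we show that triply exponentially many points always suffice and that doubly exponentially many are sometimes necessary. As applications we bound the index of the feasible prekernels of Etedadialiabadi and Gao and of their coherent extensions, and we prove the Ribes--Zalesskii theorem with permutation representations of polynomial degree.
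\end{abstract}

\maketitle

\section{Introduction}

This paper is about the quantitative content of the following result, which was also announced by Vershik \cite{V}.

\begin{thm}[Solecki \cite{S}]\label{solecki}
For each finite metric space $X$ there is a finite metric space $Y\supseteq X$ such that all partial isometries of $X$ are restrictions of isometries of $Y$.
\end{thm}

Following Etedadialiabadi--Gao \cite{EG}, we call such a $Y$, together with a choice $\phi$ of the extending isometries, an {\it S-extension} of $X$. The main theorems of \cite{EG} describe the finite minimal S-extensions of $X$, and the coherent pairs of them, by means of certain normal subgroups of a free group, called feasible prekernels. Feasible prekernels of finite index are obtained there from the Ribes--Zalesskii theorem \cite{RZ}, with no estimate on the index or on the size of $Y$.

Let $\ext(X)$ be the least number of points in an S-extension of $X$. The {\it aspect ratio} of $X$ is its largest distance divided by its smallest nonzero distance. Let $\ext(n,\Delta)$ be the supremum of $\ext(X)$ over spaces with at most $n$ points and aspect ratio at most $\Delta$, and let $\ext(n)$ be the supremum over all spaces with at most $n$ points.

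The corresponding problem for graphs was raised by Hrushovski \cite{H}, and there the answer is known up to a polynomial factor. Evans--Hubi\v{c}ka--Kone\v{c}n\'y--Ne\v{s}et\v{r}il \cite{EHKN} showed that $n2^{n-1}$ vertices suffice, and Bradley-Williams--Cameron--Hubi\v{c}ka--Kone\v{c}n\'y \cite{BCHK} showed that $\Omega(2^n/\sqrt n)$ may be needed. Much less was known for metric spaces. The proofs of Theorem~\ref{solecki} in \cite{S}, \cite{P}, \cite{R} and \cite{EG} rest on the theorems of Herwig--Lascar \cite{HL} or Ribes--Zalesskii and state no bound. The combinatorial proof of Hubi\v{c}ka--Kone\v{c}n\'y--Ne\v{s}et\v{r}il \cite{HKN} removes non-metric cycles one length at a time, at the cost of one exponential for each length, and so yields a tower of height about $\Delta$. The only published lower bounds we know are those inherited from graphs.

Our main result is that $\log\log\ext(n,\Delta)$ has order $\Delta\log n$.

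\begin{thm}\label{main}
For all $n,\Delta\geq 2$ we have $\ext(n,\Delta)\leq 2^{n^{14\Delta}}$. Conversely, if $0<\epsilon<1$ and $n$ is large enough in terms of $\epsilon$, then
$$\ext(n,\Delta)\geq 2^{n^{\epsilon\Delta/8}}\qquad\text{for all }2\leq \Delta\leq n^{1-\epsilon}.$$
\end{thm}

Thus, for each fixed aspect ratio, a single exponential of a polynomial in $n$ is enough, and the degree of the polynomial must grow linearly with the aspect ratio. The two halves of Theorem~\ref{main} come from the following more precise statements. The terminology is recalled in Section~\ref{prelim}.

\begin{thm}\label{upper}
Let $X$ be a metric space with $n\geq 2$ points, $m$ distinct nonzero distances and aspect ratio $\Delta$. Put
$$D=2m(4nm)^{\lceil\Delta\rceil}.$$
Then $X$ has a minimal, strongly coherent S-extension $(Y,\phi)$ whose group has order at most $D!$. In particular $|Y|\leq D!$.
\end{thm}

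\begin{thm}\label{lower}
For all integers $k\geq 1$ and $r\geq 2$ there is a metric space $X_{k,r}$ with $2kr+1$ points and nonzero distances in $\{1,\dots,2k\}$ such that $\ext(X_{k,r})\geq 2^{r^k}$.
\end{thm}

A convexity argument then removes the dependence on the distances altogether.

\begin{thm}\label{uniform}
For all $n\geq 7$,
$$2^{3^{\lfloor (n-1)/6\rfloor}}\leq \ext(n)\leq 2^{2^{2^{n^2}}}.$$
The upper bound also holds for strongly coherent S-extensions.
\end{thm}

So metric spaces, unlike graphs, can require doubly exponential extensions. By Theorem~\ref{main}, doubly exponential size is also sufficient when the aspect ratio is polynomial in $n$, for instance for the path metrics of connected graphs. For unrestricted distances we have not been able to close the gap between two and three exponentials.

The proof of Theorem~\ref{upper} is elementary and does not use Theorem~\ref{solecki}. Its starting point is the idea in Herwig and Lascar's proof for graphs \cite[Section 4.1]{HL}: represent points by sets, add dummy elements until the relevant counts agree, and let a symmetric group act. Coherence is obtained by choosing order-preserving bijections, as in \cite{SS} and \cite{HKN}. The new ingredient is that the objects being counted and permuted are the walks in an auxiliary digraph, which lets us treat cycles of all lengths in one step. For $k=1$, the proof of Theorem~\ref{lower} reduces to a counting argument of the kind used in \cite{H} and \cite{BCHK}. We show that the triangle inequality allows this argument to be nested, so that each additional $2r$ points raise the bound to the power $r$.

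Section~\ref{prelim} fixes terminology. Section~\ref{small} contains the construction for Theorem~\ref{upper}, and Section~\ref{arbitrary} adapts it to arbitrary aspect ratio. In Section~\ref{large} we prove the lower bound and deduce Theorems~\ref{main} and~\ref{uniform}. Section~\ref{applications} gives the applications to prekernels, coherent S-extensions and the profinite topology, and Section~\ref{open} lists what remains open.

\section{Preliminaries}\label{prelim}

\subsection{S-extensions}
A {\it partial isometry} of a finite metric space $X$ is a distance-preserving bijection between two subsets of $X$.

\begin{defn}
Let $P$ be a set of partial isometries of $X$. A {\it $P$-type S-extension} of $X$ consists of a metric space $Y$ containing (an isometric copy of) $X$ and a map $\phi:P\to\Iso(Y)$ with $p\subseteq\phi(p)$ for all $p\in P$. Its {\it group} is the subgroup of $\Iso(Y)$ generated by $\phi(P)$. It is {\it minimal} if the translates of $X$ under this group cover $Y$. When $P$ consists of all partial isometries of $X$, we speak of an {\it S-extension}. An S-extension is {\it strongly coherent} if
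$$\phi(q\circ p)=\phi(q)\circ\phi(p)\qquad\text{whenever }\ran p=\dom q.$$
\end{defn}

Strong coherence is the property called coherence in \cite{SS}. It implies that $\phi$ sends identity maps to the identity, that $\phi(p^{-1})=\phi(p)^{-1}$, and that $\phi$ restricts to a homomorphism on $\Iso(A)$ for every $A\subseteq X$.

Maps between singletons are partial isometries, so $X$ lies in a single orbit of the group of any S-extension. Restricting to this orbit gives a minimal S-extension, preserves strong coherence, and does not increase the order of the group. The size of a minimal S-extension is at most the order of its group.

\subsection{Walks in weighted digraphs}
A {\it weighted digraph} is a finite directed graph, with loops and parallel edges allowed, in which each edge has a positive real length. A {\it walk} is a nonempty sequence of edges, each starting where the previous one ends. The vertices at which consecutive edges meet are its {\it interior} vertices. The {\it length} $|\pi|$ of a walk $\pi$ is the sum of the lengths of its edges. We write $\pi\eta$ for the walk $\pi$ followed by the walk $\eta$.

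\section{Small S-Extensions}\label{small}

Throughout this section $(X,d)$, $n$, $m$, $\Delta$ and $D$ are as in Theorem~\ref{upper}. Let $R$ be the set of nonzero distances in $X$. After rescaling, we assume that $\min R=1$ and $\max R=\Delta$.

\subsection{A digraph with prescribed numbers of walks}
We will build a digraph in which the number of walks of a given length between two points of $X$ depends only on their distance. Let $\Lambda$ be the finite set of those numbers less than $\Delta+2$ that are sums of one or more elements of $R$, with repetitions allowed. Define positive integers $w(t)$, for $t\in\Lambda$, by the recursion
\begin{equation}\label{rec}
w(t)=\mathbf 1_R(t)+n\sum_{s+s'=t}w(s)w(s').
\end{equation}
Here and below, $s$ and $s'$ range over $\Lambda$. Note that $w(1)=1$.

\begin{lem}\label{count}
$\sum_{t\in\Lambda}w(t)\leq D$.
\end{lem}

\begin{proof}
By induction on $t$, the number $w(t)$ counts the ways of writing $t$ as a fully bracketed ordered sum of elements of $R$, where a sum with $j+1$ terms is counted with weight $n^j$. There are $m^{j+1}$ choices of terms, and the number of bracketings is a Catalan number, which is at most $4^j$. Since $j+1\leq t<\Delta+2$, we have $j\leq\lceil\Delta\rceil$. Hence
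\[
\sum_{t\in\Lambda}w(t)\leq m\sum_{j=0}^{\lceil\Delta\rceil}(4nm)^j\leq 2m(4nm)^{\lceil\Delta\rceil}.\qedhere
\]
\end{proof}

Let $V=X\cup\{\alpha,\omega\}$, where $\alpha$ and $\omega$ are new vertices that will serve as a source and a sink. For $u,v\in V$ put
$$
\delta(u,v)=\begin{cases}
d(u,v), & \text{if } u,v\in X,\\
\infty, & \text{if } u=\omega\text{ or }v=\alpha,\\
0, & \text{otherwise.}
\end{cases}
$$
Considering these three cases in turn, we see that
\begin{equation}\label{tri}
\delta(u,v)\leq\delta(u,x)+\delta(x,v)\qquad\text{for all }u,v\in V\text{ and }x\in X.
\end{equation}
For $t\in\Lambda$ define
$$
M_t(u,v)=\begin{cases}
w(t), & \text{if } t\geq\delta(u,v),\\
0, & \text{otherwise.}
\end{cases}
$$

\begin{lem}\label{digraph}
There is a weighted digraph $Q$ on $V$, with edge lengths in $\Lambda$, such that for all $u,v\in V$ and $t\in\Lambda$ there are exactly $M_t(u,v)$ walks of length $t$ from $u$ to $v$.
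\end{lem}

\begin{proof}
We insert edges in increasing order of length. Let $t\in\Lambda$, and suppose that the edges of length less than $t$ have been inserted so that the conclusion holds for all lengths less than $t$. In particular, no edge enters $\alpha$ or leaves $\omega$, so interior vertices of walks lie in $X$.

Fix $u,v\in V$. At this stage every walk of length $t$ from $u$ to $v$ has at least two edges. It therefore consists of an edge of some length $s$ from $u$ to some $x\in X$, followed by a walk of length $s'=t-s$ from $x$ to $v$. So the number of these walks is at most
$$\sum_{x\in X}\ \sum_{s+s'=t}M_s(u,x)M_{s'}(x,v).$$
This sum is at most $w(t)$ by \eqref{rec}. It vanishes if $t<\delta(u,v)$, by \eqref{tri}. In either case it is at most $M_t(u,v)$, and we make up the deficit with parallel edges of length $t$ from $u$ to $v$. A new edge lies on no walk of length at most $t$ other than itself, so we can do this for all pairs $(u,v)$ independently.
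\end{proof}

Fix such a digraph $Q$. Call a walk {\it short} if its length is less than $\Delta+2$. There are finitely many short walks, and their lengths belong to $\Lambda$. Let $W$ be the set of short walks from $\alpha$ to $\omega$. Since $\delta(\alpha,\omega)=0$, Lemmas~\ref{count} and~\ref{digraph} give
\begin{equation}\label{sizeW}
|W|=\sum_{t\in\Lambda}w(t)\leq D.
\end{equation}

\subsection{The action of partial isometries on walks}
For $A\subseteq X$, let $\mathcal W_A$ be the set of short walks with both endpoints in $A\cup\{\alpha,\omega\}$. The interior vertices of these walks are unrestricted, so $W\subseteq\mathcal W_A$ for every $A$. We extend every partial isometry of $X$ by letting it fix $\alpha$ and $\omega$.

\begin{lem}\label{transport}
To each partial isometry $p:A\to B$ of $X$ one can assign a bijection $p_*:\mathcal W_A\to\mathcal W_B$ so that the following hold.
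\begin{enumerate}
\item[(i)] If $\pi$ goes from $u$ to $v$, then $p_*\pi$ goes from $p(u)$ to $p(v)$, and $|p_*\pi|=|\pi|$.
\item[(ii)] If $\pi$, $\eta$ and $\pi\eta$ belong to $\mathcal W_A$, then $p_*(\pi\eta)=(p_*\pi)(p_*\eta)$.
\item[(iii)] If $\ran p=\dom q$, then $(q\circ p)_*=q_*\circ p_*$. Moreover $(p^{-1})_*=(p_*)^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a member of $\mathcal W_A$ an {\it $A$-excursion} if none of its interior vertices lies in $A$. By cutting at the visits to $A$, we can write every member of $\mathcal W_A$ in exactly one way as a concatenation of $A$-excursions.

For $u,v\in A\cup\{\alpha,\omega\}$ and $t\in\Lambda$, let $e^A_t(u,v)$ be the number of $A$-excursions of length $t$ from $u$ to $v$. Splitting off the first excursion of a walk gives
$$M_t(u,v)=e^A_t(u,v)+\sum_{a\in A}\ \sum_{s+s'=t}e^A_s(u,a)M_{s'}(a,v).$$
The same identity holds with $B$ in place of $A$. Since $p$ preserves $\delta$, we have $M_t(p(u),p(v))=M_t(u,v)$. Induction on $t$ now yields
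$$e^B_t(p(u),p(v))=e^A_t(u,v).$$

Fix a linear order on the set of all short walks, independently of $p$. For each $u$, $v$ and $t$, let $p_*$ be the order-preserving bijection from the $A$-excursions of length $t$ from $u$ to $v$ onto the $B$-excursions of length $t$ from $p(u)$ to $p(v)$. If $\pi=\pi_1\cdots\pi_j$ is the decomposition of $\pi\in\mathcal W_A$ into $A$-excursions, put $p_*\pi=(p_*\pi_1)\cdots(p_*\pi_j)$.

Then (i) and (ii) hold, and the last formula is the decomposition of $p_*\pi$ into $B$-excursions. A composition of order-preserving bijections is order-preserving, so $(q\circ p)_*$ and $q_*\circ p_*$ agree on excursions, and hence everywhere. Identity maps induce identity maps, so $(p^{-1})_*$ is inverse to $p_*$.
\end{proof}

By (i) and (iii), $p_*$ restricts to a permutation $\sigma_p$ of $W$, and
\begin{equation}\label{coh}
\sigma_{q\circ p}=\sigma_q\sigma_p\qquad\text{whenever }\ran p=\dom q.
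\end{equation}

\subsection{The extension}
Let $L$ be the space of real-valued functions on the power set of $W$, with the supremum norm. The group $\Sym(W)$ acts on $L$ by isometries, via $(\sigma f)(S)=f(\sigma^{-1}S)$.

For $x\in X$, let $\Pi_x$ be the set of walks from $\alpha$ to $x$ of length less than $\Delta+1$. For $\pi\in\Pi_x$, let $T(\pi)$ be the set of members of $W$ that have $\pi$ as an initial segment. There is a walk of length $1$ from $x$ to $\omega$, so $T(\pi)\neq\emptyset$. Define $f_x\in L$ by
$$f_x(S)=\min\bigl(\{\Delta+1\}\cup\{|\pi|\,:\,\pi\in\Pi_x,\ T(\pi)\subseteq S\}\bigr).$$

\begin{lem}\label{embedding}
For all $x,y\in X$ we have $\|f_x-f_y\|=d(x,y)$.
\end{lem}

\begin{proof}
Assume $x\neq y$. We first show that $f_y(S)\leq f_x(S)+d(x,y)$ for every $S\subseteq W$. This is clear if the right-hand side is at least $\Delta+1$. Otherwise $f_x(S)=|\pi|$ for some $\pi\in\Pi_x$ with $T(\pi)\subseteq S$. By Lemma~\ref{digraph} there is a walk $\eta$ of length $d(x,y)$ from $x$ to $y$. Then $\pi\eta\in\Pi_y$ and $T(\pi\eta)\subseteq T(\pi)\subseteq S$, which gives the inequality. By symmetry, $\|f_x-f_y\|\leq d(x,y)$.

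For the reverse inequality, let $\pi_0$ be the walk of length $1$ from $\alpha$ to $x$. It consists of a single edge. Put $S=T(\pi_0)$, so that $f_x(S)\leq 1$. Suppose that $\pi\in\Pi_y$ and $T(\pi)\subseteq S$. Since $T(\pi)\neq\emptyset$, the first edge of $\pi$ is $\pi_0$. The rest of $\pi$ is a short walk from $x$ to $y$, and its length is at least $d(x,y)$ by Lemma~\ref{digraph}. Hence $|\pi|\geq 1+d(x,y)$. As also $\Delta+1\geq 1+d(x,y)$, we obtain $f_y(S)-f_x(S)\geq d(x,y)$.
\end{proof}

\begin{lem}\label{equivariant}
If $p$ is a partial isometry of $X$ and $a\in\dom p$, then $\sigma_pf_a=f_{p(a)}$.
\end{lem}

\begin{proof}
By Lemma~\ref{transport}, $p_*$ restricts to a length-preserving bijection from $\Pi_a$ onto $\Pi_{p(a)}$. Let $\pi\in\Pi_a$. Every member of $T(\pi)$ has the form $\pi\eta$ with $\eta$ a walk from $a$ to $\omega$, so Lemma~\ref{transport}(ii) gives $\sigma_pT(\pi)\subseteq T(p_*\pi)$. The same argument for $p^{-1}$ shows that equality holds. Thus $T(\pi)\subseteq\sigma_p^{-1}S$ if and only if $T(p_*\pi)\subseteq S$, and so $f_a(\sigma_p^{-1}S)=f_{p(a)}(S)$ for all $S\subseteq W$.
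\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
By Lemma~\ref{embedding} we may identify $X$ with $\{f_x:x\in X\}\subseteq L$. Let $G\leq\Sym(W)$ be generated by the permutations $\sigma_p$, let $Y=GX\subseteq L$, and let $\phi(p)$ be the isometry of $Y$ induced by $\sigma_p$. By Lemma~\ref{equivariant}, $(Y,\phi)$ is an S-extension of $X$. It is minimal by construction and strongly coherent by \eqref{coh}. Its group is a quotient of $G$, and $|G|\leq D!$ by \eqref{sizeW}.
\end{proof}

\section{Arbitrary Aspect Ratio}\label{arbitrary}

The aspect ratio is not bounded in terms of $n$. However, every finite metric is a positive combination of pseudometrics that have bounded integer values and are preserved by all of its partial isometries. This gives the following.

\begin{thm}\label{distances}
Let $X$ be a metric space with $n\geq 2$ points and $m$ distinct nonzero distances, and put $E=(4nm)^{3^m}$. Then $X$ has a minimal, strongly coherent S-extension whose group has order at most $(E!)^m$.
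\end{thm}

\begin{proof}
Let $r_1,\dots,r_m$ be the nonzero distances in $(X,d)$. For $z\in\mathbb R^m$, put $d_z(x,x)=0$, and put $d_z(x,y)=z_i$ when $d(x,y)=r_i$. Let $\mathcal C$ be the set of $z$ for which $d_z$ is a pseudometric. It is defined by the inequalities $z_i\geq 0$ together with some inequalities of the form $z_i+z_j-z_l\geq 0$, in which indices may coincide. Thus $\mathcal C$ is a pointed polyhedral cone, and each defining inequality has an integer coefficient vector of Euclidean norm at most $\sqrt5<3$.

On an extreme ray of $\mathcal C$, some $m-1$ linearly independent defining inequalities hold with equality. By Cramer's rule, the ray is spanned by a vector whose entries are, up to sign, the maximal minors of their coefficient matrix. By Hadamard's inequality, these entries are integers between $0$ and $3^{m-1}$. Since $(r_1,\dots,r_m)\in\mathcal C$, Carath\'eodory's theorem for cones gives
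$$d=\lambda_1\rho_1+\dots+\lambda_h\rho_h,$$
where $h\leq m$, each $\lambda_j$ is positive, and each $\rho_j$ is a nonzero pseudometric of the form $d_z$ with values in $\{0,1,\dots,3^{m-1}\}$.

Let $X_j$ be the metric space obtained from $(X,\rho_j)$ by identifying points at distance zero. It has between $2$ and $n$ points, at most $m$ nonzero distances, and aspect ratio at most $3^{m-1}$. As $2m(4nm)^{3^{m-1}}\leq E$, Theorem~\ref{upper} gives a strongly coherent S-extension $(Y_j,\phi_j)$ of $X_j$ whose group has order at most $E!$.

The value $\rho_j(x,y)$ depends only on $d(x,y)$. So a partial isometry $p$ of $X$ preserves $\rho_j$, and it induces a partial isometry $p_j$ of $X_j$ from the image of $\dom p$ onto the image of $\ran p$. If $\ran p=\dom q$, then $\ran p_j=\dom q_j$ and $(q\circ p)_j=q_j\circ p_j$.

Give $Y=Y_1\times\dots\times Y_h$ the metric $\sum_j\lambda_jd_{Y_j}$. The diagonal map $X\to Y$ is an isometric embedding, and $\phi(p)=\phi_1(p_1)\times\dots\times\phi_h(p_h)$ defines a strongly coherent S-extension whose group has order at most $(E!)^m$. Finally, restrict to the orbit containing $X$.
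\end{proof}

In particular, if the number of distinct distances is bounded, then $\ext(X)\leq 2^{n^{O(1)}}$ no matter what the distances are.

\section{Spaces with Only Large S-Extensions}\label{large}

\subsection{The spaces $X_{k,r}$}
Fix $k\geq 1$ and $r\geq 2$. The points of $X_{k,r}$ are
$$a_{j,i},\ b_{j,i}\quad(0\leq j<k,\ 1\leq i\leq r),\qquad\text{together with }a_{k,1}.$$
We call $j$ the {\it level} and $i$ the {\it index} of a point. The $a$'s form one {\it side} and the $b$'s the other. Define heights by $h(a_{j,i})=-j$ and $h(b_{j,i})=j+1$.

Let $u$ and $v$ be distinct points, named so that the level of $u$ is at least that of $v$. Call the pair {\it raised} if $u$ and $v$ are on the same side, and either they have the same level or $u$ has index at least $2$. Define
$$
d(u,v)=d(v,u)=\begin{cases}
|h(u)-h(v)|+1, & \text{if the pair is raised,}\\
|h(u)-h(v)|, & \text{otherwise.}
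\end{cases}
$$

\begin{lem}
The function $d$ is a metric whose nonzero values lie in $\{1,\dots,2k\}$.
\end{lem}

\begin{proof}
Distinct points of equal height form a raised pair, so $d(u,v)\geq 1$ for $u\neq v$. Distances within one side are at most $k$, and distances between the sides are at most $2k$.

Let $u,v,z$ be distinct, with the level of $u$ at least that of $v$. The inequality $d(u,v)\leq d(u,z)+d(z,v)$ is clear if $\{u,v\}$ is not raised. It is also clear if $h(z)$ lies outside the closed interval with endpoints $h(u)$ and $h(v)$. In the remaining case, $z$ is on the same side as $u$ and $v$, and its level lies between theirs. Then $\{u,z\}$ is raised as well, and the inequality follows.
\end{proof}

For $0\leq j\leq k$, let $R_j$ be the set of points with level at least $j$ and index at least $2$. Thus $R_k=\emptyset$.

\begin{lem}\label{swaps}
The following maps are partial isometries of $X_{k,r}$.
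\begin{enumerate}
\item[(i)] The map that exchanges $a_{0,1}$ with $b_{0,1}$ and fixes $R_0$ pointwise.
\item[(ii)] For $j<k$ and $2\leq i\leq r$, the map that exchanges $a_{j,1}$ with $a_{j,i}$, exchanges $b_{j,1}$ with $b_{j,i}$, and fixes all other points of level $j$ and all points of $R_{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
A point of $R_0$ of level $j$ is at distance $j+1$ from both $a_{0,1}$ and $b_{0,1}$. This proves (i). Two distinct points of level $j$ are at distance $1$ if they are on the same side, and at distance $2j+1$ otherwise. The distance from a given point of $R_{j+1}$ to a point of level $j$ depends only on the side of the latter. This proves (ii).
\end{proof}

\subsection{Counting the points of an extension}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $Y$ be a finite S-extension of $X_{k,r}$, and write $d$ also for its metric. For $0\leq j<k$ and $1\leq i\leq r$, put
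$$U_{j,i}=\{y\in Y\,:\,d(y,a_{j,i})\leq k-j\ \text{ and }\ d(y,b_{j,i})\geq k+j+1\},$$
and let $U_j=U_{j,1}\cap\dots\cap U_{j,r}$. If $j+1<k$, then $d(a_{j+1,1},a_{j,i})=d(b_{j+1,1},b_{j,i})=1$ for every $i$. The triangle inequality in $Y$ therefore gives
\begin{equation}\label{descent}
U_{j+1,1}\subseteq U_j.
\end{equation}

Say that $C\subseteq Y$ is {\it determined by} a set $A$ if membership of $y$ in $C$ depends only on the distances from $y$ to the points of $A$. Such a set $C$ is invariant under every isometry of $Y$ that fixes $A$ pointwise. We prove the following two statements for $0\leq j<k$.
\begin{enumerate}
\item[(I$_j$)] If $C$ is determined by $R_j$, then $|C|\geq 2^{r^j}\,|C\cap U_{j,1}|$.
\item[(II$_j$)] If $C$ is determined by $R_{j+1}$, then $|C|\geq 2^{r^{j+1}}\,|C\cap U_j|$.
\end{enumerate}

For (I$_0$), let $g\in\Iso(Y)$ extend the map in Lemma~\ref{swaps}(i). Then $gC=C$. The points of $U_{0,1}$ are strictly closer to $a_{0,1}$ than to $b_{0,1}$, and the reverse holds for the points of $gU_{0,1}$. So $C\cap U_{0,1}$ and its image under $g$ are disjoint subsets of $C$ of equal size.

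Next assume (I$_j$), and let $C$ be determined by $R_{j+1}$. Put $C_1=C$, and $C_{i+1}=C_i\cap U_{j,i+1}$ for $1\leq i<r$. Each $C_i$ is determined by $R_j$, so
$$|C_i|\geq 2^{r^j}\,|C_i\cap U_{j,1}|\qquad(1\leq i\leq r).$$
For $i<r$, take an isometry of $Y$ extending the map in Lemma~\ref{swaps}(ii) that exchanges the indices $1$ and $i+1$. It preserves $C_i$ and carries $U_{j,1}$ onto $U_{j,i+1}$. Hence $|C_i\cap U_{j,1}|=|C_{i+1}|$. Moreover, $C_r\cap U_{j,1}=C\cap U_j$. Chaining the $r$ inequalities gives (II$_j$).

Finally, if $j+1<k$, then (II$_j$) implies (I$_{j+1}$) by \eqref{descent}. This completes the induction.

The point $a_{k,1}$ is at distance $1$ from each $a_{k-1,i}$ and at distance $2k$ from each $b_{k-1,i}$. So it belongs to $U_{k-1}$, and (II$_{k-1}$) with $C=Y$ gives $|Y|\geq 2^{r^k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A space with at most $n$ points has $2m\leq n^2$ and $4nm\leq 2n^3\leq n^4$. If its aspect ratio is at most $\Delta$, where $\Delta\geq 2$, then in Theorem~\ref{upper} we have $D\leq n^{4\Delta+6}\leq n^{7\Delta}$. The upper bound follows because $D!\leq 2^{D^2}$.

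For the lower bound, take $k=\lfloor\Delta/2\rfloor\geq\Delta/4$ and $r=\lfloor (n-1)/(2k)\rfloor$. For large $n$ we have $r\geq n^{\epsilon}-2\geq n^{\epsilon/2}\geq 2$. The space $X_{k,r}$ has at most $n$ points and aspect ratio at most $\Delta$, and $r^k\geq n^{\epsilon\Delta/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
The lower bound is Theorem~\ref{lower} with $r=3$ and $k=\lfloor (n-1)/6\rfloor$. For the upper bound we use Theorem~\ref{distances}. We have $(E!)^m\leq 2^{E^3}$. Since $2m\leq n(n-1)$ and $n\geq 7$,
\[
\log_2(E^3)=3^m\cdot 3\log_2(4nm)\leq 2^{n(n-1)}\cdot 3\log_2(2n^3)\leq 2^{n^2}.\qedhere
\]
\end{proof}

\section{Prekernels, Coherence and the Profinite Topology}\label{applications}

For a finite metric space $X$ with at least two points, let $b(X)=\min\{D!,(E!)^m\}$ be the better of the bounds in Theorems~\ref{upper} and~\ref{distances}.

\subsection{Feasible prekernels}
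We adopt the setting of \cite{EG}. Fix $a_0\in X$. Let $P=P^{-1}$ be a set of partial isometries of $X$, none of them an identity map, such that every point of $X\setminus\{a_0\}$ has the form $p(a_0)$ with $p\in P$. The map $\phi$ of a $P$-type S-extension is required to respect inverses, and is regarded as a homomorphism on the free group $\mathbb F(P)$.

The feasible prekernels are certain normal subgroups of $\mathbb F(P)$, and we need only two facts about them. First, $\ker\phi$ is a feasible prekernel for every $P$-type S-extension $(Y,\phi)$ \cite[Lemma 4.4]{EG}. Second, if $N$ is a feasible prekernel, then a quotient $\Gamma_N$ of the set $\mathbb F(P)/N$ carries the structure of a $P$-type S-extension \cite[Lemma 3.6]{EG}.

\begin{cor}
For all $X$ and $P$ as above there is a feasible prekernel of index at most $b(X)$. If $X=X_{k,r}$ and $P$ consists of all nonidentity partial isometries, then every feasible prekernel has index at least $2^{r^k}$.
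\end{cor}

\begin{proof}
Take an S-extension whose group has order at most $b(X)$, restrict its map to $P$, and apply the first fact. The second statement follows from the second fact and Theorem~\ref{lower}.
\end{proof}

Thus the estimates of Theorems~\ref{main} and~\ref{uniform} hold equally for the least index of a feasible prekernel.

\subsection{Coherent S-extensions}
Let $a_0\in X_1\subseteq X_2$, and let $P_1\subseteq P_2$ be sets of partial isometries as above for $X_1$ and $X_2$. Extensions $(Y_1,\phi_1)$ and $(Y_2,\phi_2)$ of types $P_1$ and $P_2$ are {\it coherent} \cite[Definition 5.3]{EG} if $Y_1\subseteq Y_2$, if $\phi_1(p)\subseteq\phi_2(p)$ for all $p\in P_1$, and if $\phi_1(p)\mapsto\phi_2(p)$ extends to an embedding of the first group into the second.

\begin{cor}
Let $(Y_1,\phi_1)$ be a finite minimal $P_1$-type S-extension of $X_1$, and let $Z=Y_1\cup X_2$ be any metric amalgam of $Y_1$ and $X_2$ over $X_1$. Then $X_2$ has a minimal $P_2$-type S-extension $(Y_2,\phi_2)$, coherent with $(Y_1,\phi_1)$, such that both $|Y_2|$ and the index of $\ker\phi_2$ are at most $b(Z)$.
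\end{cor}

\begin{proof}
We argue as in \cite[Lemma 5.4]{EG}. Let $(Y,\phi)$ be a strongly coherent S-extension of $Z$ whose group has order at most $b(Z)$. Put $\psi(p)=\phi(\phi_1(p))$ for $p\in P_1$, and $\psi(p)=\phi(p)$ for $p\in P_2\setminus P_1$. Let $Y_2$ be the orbit of $a_0$ under the group generated by $\psi(P_2)$, and let $\phi_2(p)$ be the restriction of $\psi(p)$ to $Y_2$. Then $Y_2$ contains $X_2$, and it contains $Y_1$ by minimality. By strong coherence, $g\mapsto\phi(g)|_{Y_2}$ is a homomorphism on the group of $(Y_1,\phi_1)$. It is injective because $\phi(g)$ extends $g$. The bounds follow from the bound on the group of $(Y,\phi)$.
\end{proof}

\subsection{The Ribes--Zalesskii theorem}
Extension theorems are known to imply the Ribes--Zalesskii theorem \cite{HL}, \cite{R}. Applying this implication to the construction of Section~\ref{small} gives permutation representations of polynomial degree for each fixed number of factors. By comparison, the constructive proof of Auinger--Steinberg \cite{AS} passes through an iterated group extension.

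\begin{thm}
Let $F$ be a free group with a fixed basis, let $H_1,\dots,H_k$ be finitely generated subgroups with $k\geq 2$, and let $g\in F\setminus H_1\cdots H_k$. Suppose that $g$ and generating sets of the $H_i$ are given by words of total length $\ell$. Then there are a set $W$ with
$$|W|\leq 2k\bigl(4k^2(\ell+1)\bigr)^k$$
and a homomorphism $\theta:F\to\Sym(W)$ such that $\theta(g)\notin\theta(H_1)\cdots\theta(H_k)$.
\end{thm}

\begin{proof}
On the disjoint union of the coset spaces $F/H_i$, join $uH_i$ to $uH_{i+1}$ for all $u\in F$ and $i<k$. Let $d$ be the minimum of the graph distance and $k$. Then $F$ acts on this metric space by isometries. A path from $H_1$ to $gH_k$ with fewer than $k$ edges would visit the coset spaces in order, once each, and would give $g\in H_1\cdots H_k$. So $d(H_1,gH_k)=k$.

Let $X$ consist of the cosets $uH_i$, where $1\leq i\leq k$ and $u$ is a possibly empty suffix of one of the given words. It has at most $k(\ell+1)$ points, and its nonzero distances are integers with minimum $1$ and maximum $k$. Apply the construction of Section~\ref{small} to $X$. The bound on $|W|$ follows from \eqref{sizeW}.

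Each basis element $c$ of $F$ restricts to a partial isometry $p_c$ of $X$ with domain $X\cap c^{-1}X$. Define $\theta(c)=\sigma_{p_c}$. By Lemma~\ref{equivariant} and induction on the length of $u$, we have $\theta(u)f_{H_i}=f_{uH_i}$ for every suffix $u$ as above. Hence $\theta(H_i)$ fixes $f_{H_i}$, and $\theta(g)f_{H_k}=f_{gH_k}$.

Suppose that $\theta(g)=\theta(h_1\cdots h_k)$ with $h_i\in H_i$, and put $y_i=\theta(h_1\cdots h_i)f_{H_i}$. Then $y_1=f_{H_1}$ and $y_k=f_{gH_k}$. Also $y_{i+1}=\theta(h_1\cdots h_i)f_{H_{i+1}}$, so $\|y_i-y_{i+1}\|=1$. This gives $\|f_{H_1}-f_{gH_k}\|\leq k-1$, contradicting Lemma~\ref{embedding}.
\end{proof}

\section{Open Problems}\label{open}

The third exponential in Theorem~\ref{uniform} appears because our bound for the aspect ratios of the spaces $X_j$ in Section~\ref{arbitrary} is exponential. We do not know whether it is needed.

\begin{ques}
Is $\ext(n)\leq 2^{2^{n^{O(1)}}}$?
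\end{ques}

Fix an integer $\Delta\geq 2$, and consider $n$-point spaces with nonzero distances in $\{1,\dots,\Delta\}$. By Theorems~\ref{upper} and~\ref{lower}, the largest value of $\log\ext(X)$ for such spaces lies between $c\,n^{\lfloor\Delta/2\rfloor}$ and $C\,n^{\Delta}\log n$, where $c,C>0$ depend only on $\Delta$. For $\Delta=2$ the lower estimate has the right order by \cite{EHKN}.

\begin{ques}
What is the correct exponent of $n$ when $\Delta\geq 3$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AS} K. Auinger and B. Steinberg, {\it A constructive version of the Ribes--Zalesski\u{\i} product theorem}, Math. Z. 250 (2005), 287--297.

\bibitem{BCHK} D. Bradley-Williams, P. J. Cameron, J. Hubi\v{c}ka and M. Kone\v{c}n\'y, {\it EPPA numbers of graphs}, J. Combin. Theory Ser. B 170 (2025); arXiv:2311.07995.

\bibitem{EG} M. Etedadialiabadi and S. Gao, {\it On extensions of partial isometries}, arXiv:1903.09723.

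\bibitem{EHKN} D. M. Evans, J. Hubi\v{c}ka, M. Kone\v{c}n\'y and J. Ne\v{s}et\v{r}il, {\it EPPA for two-graphs and antipodal metric spaces}, Proc. Amer. Math. Soc. 148 (2020), 1901--1915.

\bibitem{HL} B. Herwig and D. Lascar, {\it Extending partial automorphisms and the profinite topology on free groups}, Trans. Amer. Math. Soc. 352 (2000), 1985--2021.

\bibitem{H} E. Hrushovski, {\it Extending partial isomorphisms of graphs}, Combinatorica 12 (1992), 411--416.

\bibitem{HKN} J. Hubi\v{c}ka, M. Kone\v{c}n\'y and J. Ne\v{s}et\v{r}il, {\it A combinatorial proof of the extension property for partial isometries}, Comment. Math. Univ. Carolin. 60 (2019); arXiv:1807.10976.

\bibitem{P} V. G. Pestov, {\it A theorem of Hrushovski--Solecki--Vershik applied to uniform and coarse embeddings of the Urysohn metric space}, Topology Appl. 155 (2008), 1561--1575.

\bibitem{RZ} L. Ribes and P. A. Zalesskii, {\it On the profinite topology on a free group}, Bull. London Math. Soc. 25 (1993), 37--43.

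\bibitem{R} C. Rosendal, {\it Finitely approximable groups and actions. Part I: The Ribes--Zalesski\u{\i} property}, J. Symbolic Logic 76 (2011), 1297--1306.

\bibitem{SS} D. Siniora and S. Solecki, {\it Coherent extension of partial automorphisms, free amalgamation, and automorphism groups}, J. Symbolic Logic 85 (2020); arXiv:1705.01888.

\bibitem{S} S. Solecki, {\it Extending partial isometries}, Israel J. Math. 150 (2005), 315--331.

\bibitem{V} A. M. Vershik, {\it Globalization of the partial isometries of metric spaces and local approximation of the group of isometries of Urysohn space}, Topology Appl. 155 (2008), 1618--1626.

\end{thebibliography}

\end{document}
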